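\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The thin--fat dichotomy for cut-out sets]{The exact range of the thin--fat dichotomy for cut-out sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ojala, Rajala and Suomala proved that removing closed balls with diameters in $\bigcap_{p>0}\ell^p$ from a uniformly perfect space leaves a set that is charged by all doubling measures or by none. They asked whether one small exponent $p$ suffices. We show that the dichotomy holds in every metric space once the size of a ball is given by a doubling measure. Conversely, in every space without isolated points that carries a doubling measure, it fails for every sequence of sizes outside $\bigcap_{p>0}\ell^p$. We also prove the dichotomy under a much weaker condition that depends on the position of the holes, and we give a sharp version for a single exponent.
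\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size, for doubling measures, of what is left of a metric space $(X,d)$ after countably many small holes have been removed. We write $B(x,r)$ and $U(x,r)$ for closed and open balls. A Borel regular measure $\mu$ on $X$ is \emph{$C$-doubling} if
\[
0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty\qquad(x\in X,\ r>0),
\]
and $\DD(X)$ is the set of measures that are $C$-doubling for some $C$. A set $E\subset X$ is \emph{fat} if $\mu(E)>0$ for all $\mu\in\DD(X)$, and \emph{thin} if $\mu(E)=0$ for all $\mu\in\DD(X)$. The space is \emph{uniformly perfect} if it has more than one point and there is $D\ge1$ such that $B(x,r)\setminus B(x,r/D)\neq\emptyset$ whenever $B(x,r)\ne X$. In such spaces the fat and thin sets are the quasisymmetrically thick and null sets \cite[Proposition 1.2]{ORS}.

By a \emph{cut-out set} we mean a set
\[
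E=X\setminus\bigcup_{n=1}^\infty F_n,
\]
where the \emph{holes} $F_n$ are closed. Let $\ell^p$ consist of the nonnegative sequences with $\sum_n\alpha_n^p<\infty$, and put $\ell^0=\bigcap_{p>0}\ell^p$.

Staples and Ward \cite[Theorem 1.2]{SW} showed that a subset of the line of positive length is fat if its gap lengths belong to $\ell^0$. Ojala, Rajala and Suomala \cite[Theorem 1.1]{ORS} proved that if $X$ is uniformly perfect and the holes are balls with $(\diam F_n)\in\ell^0$, then $E$ is fat or thin. They showed by an example that uniform perfectness cannot simply be omitted. They also asked \cite[Question 5.4]{ORS} whether $\ell^0$ can be replaced by $\ell^p$ for some $p=p(X)>0$.

Our main result determines exactly which sizes of holes force the dichotomy. It assumes neither uniform perfectness nor completeness.

\begin{thm}\label{thm:main}
Let $X$ be a metric space without isolated points, let $\mu\in\DD(X)$, and let $(\alpha_n)$ be a sequence of positive numbers. The following are equivalent.
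\begin{enumerate}[(i)]
\item $(\alpha_n)\in\ell^0$.
\item The set $X\setminus\bigcup_nF_n$ is fat or thin whenever each $F_n$ is a closed subset of a ball $B_n$ with $\mu(B_n)\le\alpha_n$.
\item The set $X\setminus\bigcup_nB_n$ is fat or thin whenever the $B_n$ are pairwise disjoint closed balls with $\mu(B_n)\le\alpha_n$ and $\diam B_n\le\alpha_n$.
\end{enumerate}
The implication from \textup{(i)} to \textup{(ii)} holds also when $X$ has isolated points.
\end{thm}

For uniformly perfect spaces we obtain a converse to the theorem of Ojala, Rajala and Suomala, and a criterion that tells which alternative occurs.

\begin{cor}\label{cor:up}
Let $X$ be uniformly perfect with $\DD(X)\ne\emptyset$, and let $\alpha_n>0$.
\begin{enumerate}[(a)]
\item If $(\alpha_n)\in\ell^0$, then a cut-out set $E$ with $\diam F_n\le\alpha_n$ is fat when $\dim_HE>0$ and thin when $\dim_HE=0$.
\item If $(\alpha_n)\notin\ell^0$, then there are pairwise disjoint closed balls with $\diam B_n\le\alpha_n$ such that $X\setminus\bigcup_nB_n$ is neither fat nor thin.
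\end{enumerate}
\end{cor}

Taking $\alpha_n=n^{-2/p}$, we see that the exponent $p(X)$ does not exist for any uniformly perfect space that carries a doubling measure.

Thus no weaker condition on the sizes alone will do. If the position of the holes is taken into account, much less is needed.

\begin{thm}\label{thm:general}
Let $X$ be any metric space and let $F_n\subset X$ be closed. Suppose that for each ball $B$ there are positive numbers $w_n\to\infty$ such that
\begin{equation}\label{eq:weights}
\sum_{n=1}^\infty w_n\,\nu(F_n\cap B)<\infty\qquad\text{for every }\nu\in\DD(X).
\end{equation}
Then $X\setminus\bigcup_nF_n$ is fat or thin.
\end{thm}

The weights may grow arbitrarily slowly, but they cannot be taken bounded: with bounded weights, \eqref{eq:weights} holds for all disjoint holes, including those of Corollary \ref{cor:up}(b).

Finally, there is a true statement for a single exponent, in which the exponent depends on the measure instead of the space. Say that $\nu$ has \emph{decay exponent} $t>0$ if there are $\Lambda,R_0>0$ such that
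\begin{equation}\label{eq:decay}
\nu(B(x,r))\le\Lambda\,(r/R)^t\,\nu(B(x,R))\qquad(x\in X,\ 0<r\le R\le R_0).
\end{equation}

\begin{thm}\label{thm:single}
Let $\nu\in\DD(X)$ have decay exponent $t$, and let $E$ be a cut-out set with $(\diam F_n)\in\ell^t$. Then $\nu(E)=0$ if and only if $\HH^t(E)=0$.
\end{thm}

The class $\ell^t$ cannot be replaced by $\ell^q$ for any $q>t$; see Example \ref{ex:sharp}. For Lebesgue measure on the line, Theorem \ref{thm:single} goes back to Besicovitch and Taylor \cite{BT}. Staples and Ward \cite{SW} gave gap conditions for quasisymmetric maps of the line with a fixed constant.

Most other work on fat and thin sets concerns regular Cantor constructions, where one number $\alpha_n$ prescribes the relative size of a whole generation of holes. For such sets, fatness is characterised by $(\alpha_n)\in\ell^0$. See \cite{BHM,HWW,CS} for the line, \cite{WWW} for products, \cite{Ojala} for complete doubling uniformly perfect spaces, and \cite{WW} for recent results on homogeneous Cantor sets. In Theorem \ref{thm:main}, by contrast, each $\alpha_n$ pays for one ball only. Our construction starts from the existence of doubling measures of small dimension, due to Tukia \cite{Tukia}, Wu \cite{Wu}, and K\"aenm\"aki, Rajala and Suomala \cite{KRS}. On the line, this fact and Vitali's theorem already give a counterexample for each fixed $p$. More is needed to treat every sequence and every space.

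In Section \ref{sec:prel} we prove two lemmas about pairs of doubling measures. Theorems \ref{thm:general} and \ref{thm:single} are proved in Section \ref{sec:suff}, and Theorem \ref{thm:main} and Corollary \ref{cor:up} in Section \ref{sec:main}. Section \ref{sec:ex} contains examples and two questions. References to \cite{ORS} follow the numbering of the arXiv version.

\section{Preliminaries}\label{sec:prel}

Every ball comes with a centre and a positive radius, and is closed unless we say otherwise. Doubling constants are taken to be at least $2$. We specify measures by their values on Borel sets.

A space that carries a doubling measure is separable. In a uniformly perfect space, every doubling measure has a decay exponent \cite[13.1]{Heinonen}. We use the $5r$-covering theorem \cite[Theorem 1.2]{Heinonen}: a family of balls with bounded radii has a disjoint subfamily whose fivefold dilates cover all the balls of the family.

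Without uniform perfectness, \eqref{eq:decay} may fail. Its usual proof still compares any two doubling measures with each other.

\begin{lem}\label{lem:compare}
For each $C$ there is $t>0$ such that, if $\mu$ and $\nu$ are $C$-doubling measures on a metric space $X$, then
\[
\frac{\nu(B(x,r))}{\nu(B(x,R))}\le C^3\left(\frac{\mu(B(x,r))}{\mu(B(x,R))}\right)^t\qquad(x\in X,\ 0<r\le R).
\]
Moreover, $\nu(\{x\})=0$ unless $x$ is isolated.
\end{lem}

\begin{proof}
Put $B_j=B(x,2^{-j}R)$ for $j\in\Z$. Suppose that $y\in B_j\setminus B_{j+1}$, and let $s=2^{-j-1}R$. Then $B(y,s/2)\subset B_{j-1}\setminus B_{j+2}$ and $B_{j-1}\subset B(y,8s)$, so
\[
\nu(B_{j+2})\le(1-C^{-4})\,\nu(B_{j-1}).
\]
If $x$ is not isolated, this happens for infinitely many $j>0$, which gives the last claim.

Define $t$ by $C^{3t}=(1-C^{-4})^{-1}$. Whether or not $B_j=B_{j+1}$, we have
\[
\left(\frac{\mu(B_j)}{\mu(B_{j+1})}\right)^{3t}\le\frac{\nu(B_{j-1})}{\nu(B_{j+2})}.
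\]
Choose $m\ge0$ with $2^{-m-1}R<r\le2^{-m}R$. Multiplying over $j=0,\dots,m$ and taking cube roots, we get
\[
\left(\frac{\mu(B_0)}{\mu(B_{m+1})}\right)^{t}\le\frac{\nu(B_{-1})}{\nu(B_{m+2})}\le C^3\,\frac{\nu(B_0)}{\nu(B_m)}.
\]
The lemma follows, since $B_{m+1}\subset B(x,r)\subset B_m$.
\end{proof}

The next lemma is used in both directions of Theorem \ref{thm:main}. It produces a doubling measure that follows $\mu$ above a prescribed scale and $\nu$ below it. Modifications of a doubling measure in the complement of a closed set are a familiar tool; see for instance \cite{KW,CS}. The averaged form below works in any metric space.

\begin{lem}\label{lem:mix}
Let $\mu$ and $\nu$ be $C$-doubling measures on $X$. Let $\rho\colon X\to[0,\infty)$ be $1$-Lipschitz with $\mu(\{\rho=0\})=0$. Put $D(z)=B(z,\rho(z)/4)$ and
\[
\sigma(A)=\int_{\{\rho>0\}}\frac{\nu(A\cap D(z))}{\nu(D(z))}\,d\mu(z).
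\]
Then $\sigma$ is $C^9$-doubling, $\sigma\ll\nu$, and $\sigma(\{\rho=0\})=0$.
\end{lem}

\begin{proof}
The integrand is measurable by Fubini's theorem. Absolute continuity is clear, and the last claim holds because $\rho\ge\frac34\rho(z)$ on $D(z)$.

Fix $x\in X$ and $r>0$, and write $\rho_0=\rho(x)$. If $D(z)$ meets $B(x,2r)$, then $d(x,z)\le2r+(\rho_0+d(x,z))/4$, that is,
\begin{equation}\label{eq:reach}
d(x,z)\le(8r+\rho_0)/3.
\end{equation}

Suppose first that $r\ge\rho_0/10$. Then \eqref{eq:reach} gives $\sigma(B(x,2r))\le\mu(B(x,6r))$. If $z\in B(x,r/2)$, then $\rho(z)\le16r$, so $B(z,\rho(z)/32)\subset B(x,r)\cap D(z)$. Hence
\[
\sigma(B(x,r))\ge C^{-3}\mu(B(x,r/2))\ge C^{-7}\mu(B(x,6r)).
\]

Now suppose that $r<\rho_0/10$. The points $z$ in \eqref{eq:reach} satisfy $d(x,z)\le\frac35\rho_0$ and $\rho(z)\ge\frac25\rho_0$. So $B(x,\rho_0)\subset B(z,4\rho(z))$, and
\[
\sigma(B(x,2r))\le C^4\,\frac{\nu(B(x,2r))}{\nu(B(x,\rho_0))}\,\mu(B(x,\rho_0)).
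\]
For $z\in B(x,\rho_0/10)$ we have $B(x,r)\subset D(z)\subset B(x,\rho_0)$. Therefore
\[
\sigma(B(x,r))\ge\frac{\nu(B(x,r))}{\nu(B(x,\rho_0))}\,\mu(B(x,\rho_0/10))\ge C^{-4}\,\frac{\nu(B(x,r))}{\nu(B(x,\rho_0))}\,\mu(B(x,\rho_0)).
\]
In both cases $0<\sigma(B(x,2r))\le C^9\sigma(B(x,r))<\infty$.
\end{proof}

\section{Sufficient conditions for the dichotomy}\label{sec:suff}

Suppose that $\mu$ charges a cut-out set and $\nu$ does not. Mixing the two measures at a small scale pushes a definite amount of mass into holes of arbitrarily high index. Since the doubling constants of the mixtures stay bounded, we can add them up and contradict \eqref{eq:weights}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $E=X\setminus\bigcup_nF_n$. Assume that $\mu(E)>0$ and $\nu(E)=0$ for some $C$-doubling measures $\mu$ and $\nu$. Choose $x_0$ and $R$ with $a=\mu(E\cap U(x_0,R))>0$, and let $(w_n)$ be the weights for $B=B(x_0,R)$. For $k\in\N$, choose $N_k$ so that $w_n\ge2^k$ for all $n>N_k$. The set
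\[
V_k=U(x_0,R)\setminus\bigcup_{n\le N_k}F_n
\]
is open and $\mu(V_k)\ge a$. So there is $0<s_k\le R$ such that
\[
\mu\bigl(\{z:\dist(z,X\setminus V_k)>s_k\}\bigr)\ge a/2,
\]
where the distance to the empty set is $\infty$. Let $\sigma_k$ be the measure of Lemma \ref{lem:mix} with $\rho\equiv s_k$. By its definition,
\[
\sigma_k(V_k)\ge a/2\qquad\text{and}\qquad\sigma_k(B)\le\mu(B(x_0,2R)).
\]
Also $\sigma_k(E)=0$, since $\sigma_k\ll\nu$. As $V_k\setminus E\subset\bigcup_{n>N_k}(F_n\cap B)$, it follows that
\[
\sum_nw_n\,\sigma_k(F_n\cap B)\ge2^{k}a/2.
\]

The measure $\sigma=\sum_k2^{-k}\sigma_k$ is positive on balls, finite on $B$, and satisfies the doubling inequality with constant $C^9$. Hence it is finite on all balls, and $\sigma\in\DD(X)$. But
\[
\sum_nw_n\,\sigma(F_n\cap B)\ge\sum_{k=1}^\infty\frac a2=\infty,
\]
contrary to \eqref{eq:weights}.
\end{proof}

Here is a form of the theorem that can be checked with a single measure. Each hole is compared with a surrounding ball of our choice, instead of with the whole space.

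\begin{cor}\label{cor:local}
Let $\mu\in\DD(X)$, and let $F_n\subset B(x_n,r_n)$ be closed. Let $H_n=B(x_n,R_n)$, where $R_n\ge r_n$ and $\sup_nR_n<\infty$, and put $\alpha_n=\mu(B(x_n,r_n))/\mu(H_n)$. If $\alpha_n\to0$ and
\[
\sup_{x\in X}\ \sum_{n\,:\,x\in H_n}\alpha_n^p<\infty\qquad\text{for every }p>0,
\]
then $X\setminus\bigcup_nF_n$ is fat or thin.
\end{cor}

\begin{proof}
Put $w_n=\log(e/\alpha_n)$, and fix a ball $B$ and $\nu\in\DD(X)$. Those $H_n$ for which $F_n$ meets $B$ all lie in one ball $B'$. By Lemma \ref{lem:compare} there are $t,K>0$ with $w_n\nu(F_n)\le K\alpha_n^{t/2}\nu(H_n)$ for all $n$. Hence
\[
\sum_nw_n\nu(F_n\cap B)\le K\int_{B'}\sum_n\alpha_n^{t/2}\chi_{H_n}\,d\nu<\infty,
\]
and Theorem \ref{thm:general} applies.
\end{proof}

For a single exponent, a covering argument is enough.

\begin{proof}[Proof of Theorem \ref{thm:single}]
By \eqref{eq:decay}, for $x$ in a bounded set we have $\nu(B(x,r))\le Kr^t$ for all $r\le R_0$, with $K$ independent of $x$. So $\HH^t(E)=0$ implies $\nu(E)=0$.

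Conversely, assume that $\nu(E)=0$. Let $\nu$ be $C$-doubling, write $d_n=\diam F_n$, and fix $N\in\N$. For each $x\in E$, choose $0<r(x)\le R_0$ so that $B(x,2r(x))$ misses $F_1,\dots,F_N$. The $5r$-covering theorem gives countably many disjoint balls $B(x_j,2r_j)$ of this kind with $E\subset\bigcup_jB(x_j,10r_j)$.

Call $j$ \emph{bad} if $B(x_j,r_j)$ meets some $F_n$ with $d_n>r_j$. In that case $n>N$, and $B(x_j,10r_j)$ lies in the set $\{y:\dist(y,F_n)\le11d_n\}$, whose diameter is at most $23d_n$.

Suppose that $j$ is not bad, and let $I_j$ be the set of those $n$ for which $F_n$ meets $B(x_j,r_j)$. For $n\in I_j$ we have $n>N$ and $F_n\subset B(x_j,2r_j)$, so the sets $I_j$ are pairwise disjoint. Applying \eqref{eq:decay} at a point of $F_n\cap B(x_j,r_j)$ gives
\[
\nu(F_n)\le\Lambda(d_n/r_j)^t\,\nu(B(x_j,2r_j))\le C\Lambda(d_n/r_j)^t\,\nu(B(x_j,r_j)).
\]
Since $\nu(E)=0$, the holes $F_n$ with $n\in I_j$ cover $\nu$-almost all of $B(x_j,r_j)$. Thus $r_j^t\le C\Lambda\sum_{n\in I_j}d_n^t$.

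Altogether, the Hausdorff content of $E$ satisfies
\[
\HH^t_\infty(E)\le(23^t+20^tC\Lambda)\sum_{n>N}d_n^t.
\]
Letting $N\to\infty$ gives $\HH^t_\infty(E)=0$, and so $\HH^t(E)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The main task is to build a counterexample from a given sequence outside $\ell^0$. We first find, on the completion of $X$, a doubling measure $\tau$ that is very concentrated compared with $\mu$. We then cover $\tau$-almost everything with balls of the permitted sizes. Finally, Lemma \ref{lem:mix} turns $\tau$ into a measure that lives on $X$ itself.

The measure in the first lemma is the one constructed in \cite[Theorem 3.1]{KRS}. In \cite[Theorem 4.1]{KRS} the mass of a ball is compared with its radius, whereas we need to compare it with $\mu$. We repeat the proof of the doubling property for completeness.

\begin{lem}\label{lem:concentrated}
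Let $Y$ be a complete metric space, $\mu\in\DD(Y)$ and $p>0$. Then there is $\tau\in\DD(Y)$ such that
\[
\inf_{0<r\le1}\frac{\tau(B(x,r))}{\mu(B(x,r))^p}>0\qquad\text{for $\tau$-almost every }x\in Y.
\]
\end{lem}

\begin{proof}
Let $\delta=1/100$. By \cite[Theorem 2.1]{KRS}, there are countable partitions $\QQ_k$, $k\in\Z$, of $Y$ into Borel sets, called cubes, with the following properties.
\begin{itemize}
\item Each cube of $\QQ_{k+1}$ lies in a cube of $\QQ_k$, its parent.
\item Each $Q\in\QQ_k$ has a point $x_Q$ with $U(x_Q,\delta^k/3)\subset Q\subset B(x_Q,2\delta^k)$.
\item Any two cubes have a common ancestor.
\end{itemize}
Cubes of different levels are regarded as different. The child of $Q$ that contains $x_Q$ is called \emph{central}.

Since $\mu$ is doubling, there is $0<c<1$ such that $\mu(Q')\ge c\mu(Q)$ for every child $Q'$ of every cube $Q$. So $Q$ has at most $1/c$ children. If it has more than one, then each of them satisfies $\mu(Q')\le(1-c)\mu(Q)$. Fix $0<\eta\le c/2$ with
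\begin{equation}\label{eq:eta}
(1-c)^{p/2}+\eta^{1/2}/c\le1.
\end{equation}
Give one cube the mass $1$. Define masses $m(Q)>0$ for all cubes by requiring that each noncentral child receives the fraction $\eta$ of the mass of its parent, and that the central child receives the rest. All these fractions lie in $[\eta,1]$.

The masses define a measure $\mathbb P$ on the space of nested sequences $\omega=(Q_k)_{k\in\Z}$ with $Q_k\in\QQ_k$. By completeness, $\bigcap_k\overline{Q_k}$ is a single point $\pi(\omega)$. Let $\tau$ be the image of $\mathbb P$ under $\pi$. Then $\tau(\overline Q)\ge m(Q)$ for every cube. Also, for each $k$, the measure $\tau(A)$ is at most the total mass of the cubes of $\QQ_k$ whose closures meet $A$.

We check that $\tau$ is doubling. Given $x$ and $r$, choose $k$ with
\begin{equation}\label{eq:level}
4\delta^k\le r<4\delta^{k-1}.
\end{equation}
The cube $P\in\QQ_k$ containing $x$ satisfies $\overline P\subset B(x,r)$. If $P'\in\QQ_k$ and $\overline{P'}$ meets $B(x,2r)$, then $\diam(P\cup P')\le10\delta^{k-1}$. The number of such $P'$ is bounded by a constant, since $\mu$ is doubling. It therefore suffices to show that $m(P')\le\eta^{-2}m(P)$.

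Let $P_j$ and $P_j'$ be the ancestors of $P$ and $P'$ in $\QQ_j$. If $j\le k-2$ and $P_{j+1}$ is the central child of $P_j$, then $P'\subset B(x_{P_j},14\delta^{j+1})\subset P_j$, so $P_j=P_j'$. The same holds with $P$ and $P'$ interchanged. Thus, whenever $j\le k-2$ and $P_j\ne P_j'$, both $P_{j+1}$ and $P'_{j+1}$ receive the fraction $\eta$. The two chains that lead from the last common ancestor to $P$ and to $P'$ therefore have equal fractions at all but at most two steps. Hence $m(P')\le\eta^{-2}m(P)$.

Next, for every cube $Q$,
\[
\sum_{Q'\text{ child of }Q}\left(\frac{m(Q')}{m(Q)}\right)^{1/2}\left(\frac{\mu(Q')}{\mu(Q)}\right)^{p/2}\le1.
\]
This is an equality if $Q$ has only one child, and it follows from \eqref{eq:eta} otherwise. It says that
\[
Z_k(\omega)=\mu(Q_k)^{p/2}\,m(Q_k)^{-1/2},\qquad k\ge0,
\]
is a nonnegative supermartingale under $\mathbb P$ conditioned on any value of $Q_0$. So $Z(\omega)=\sup_{k\ge0}Z_k(\omega)$ is finite for $\mathbb P$-almost every $\omega$. Take such an $\omega$, let $x=\pi(\omega)$ and $0<r\le1$, and choose $k$ as in \eqref{eq:level}. Then $\overline{Q_k}\subset B(x,r)$, and $\mu(Q_k)\ge c'\mu(B(x,r))$ with a constant $c'>0$. Therefore
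\[
\tau(B(x,r))\ge m(Q_k)\ge Z(\omega)^{-2}\mu(Q_k)^p\ge Z(\omega)^{-2}\bigl(c'\mu(B(x,r))\bigr)^p.\qedhere
\]
\end{proof}

The second lemma shows that finitely many unused terms of the sequence always suffice to cover a fixed proportion of an open set.

\begin{lem}\label{lem:block}
Let $Y$ be a complete metric space without isolated points, $X\subset Y$ a dense set, and $\mu\in\DD(Y)$. Let $(\alpha_n)\notin\ell^0$ be a positive sequence. Then there are $\tau\in\DD(Y)$ and $\gamma>0$ with the following property.

Call a ball $B=B(x,r)$ \emph{$n$-admissible} if
\[
x\in X,\qquad r\le\alpha_n/2,\qquad\mu(B)\le\alpha_n,\qquad\tau(B\setminus U(x,r))=0.
\]
For every nonempty bounded open set $V\subset Y$, every finite $I\subset\N$ and every $\epsilon>0$, there are a finite set $J\subset\N\setminus I$ and pairwise disjoint $n$-admissible balls $B_n\subset V$, $n\in J$, such that
\[
\sum_{n\in J}\mu(B_n)<\epsilon\qquad\text{and}\qquad\sum_{n\in J}\tau(B_n)\ge\gamma\,\tau(V).
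\]
\end{lem}

\begin{proof}
Let $M(h)=\#\{n:\alpha_n\ge h\}$, which may be infinite. If $M(h)<h^{-q}$ for all small $h$, then grouping the terms by dyadic size shows that $(\alpha_n)\in\ell^{2q}$. As $(\alpha_n)\notin\ell^0$, there is therefore $0<q<1$ such that
\begin{equation}\label{eq:count}
M(h)\ge h^{-q}\qquad\text{for arbitrarily small }h>0.
\end{equation}
Let $\mu$ be $C$-doubling and put $s=\log_2C\ge1$. Take $\tau$ from Lemma \ref{lem:concentrated} with $p=q/(2s)$, and let $C_\tau$ be its doubling constant.

Given $V$, inner regularity provides a compact set $G\subset V$ and $b>0$ such that $\tau(G)\ge\tau(V)/2$ and
\[
\tau(B(x,r))\ge b\,\mu(B(x,r))^p\qquad(x\in G,\ 0<r\le1).
\]
Let $0<h<\min\{1,\dist(G,Y\setminus V)\}$. For $x\in G$, let $r(x)$ be the largest number of the form $2^{-j}h$, $j\ge1$, for which $\mu(B(x,r(x)))\le h$. It exists because $\mu$ has no atoms, by Lemma \ref{lem:compare}. If $r(x)=h/2$, then $\mu(B(x,r(x)))\ge(h/4)^s\mu(B(x,1))$. Otherwise $\mu(B(x,r(x)))\ge h/C\ge h^s/C$. Since $\inf_{x\in G}\mu(B(x,1))>0$, there is $b'>0$, independent of $h$, with
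\[
\tau(B(x,r(x)))\ge b'h^{sp}=b'h^{q/2}\qquad(x\in G).
\]

Choose a disjoint family $\mathcal B$ of these balls whose fivefold dilates cover $G$. All of them lie in $V$, so $\#\mathcal B\le\tau(V)h^{-q/2}/b'$. We now fix $h$ satisfying \eqref{eq:count} and so small that
\[
\tau(V)h^{-q/2}/b'+\#I\le h^{-q}\qquad\text{and}\qquad h^{1-q}<\epsilon.
\]
Then we can assign to the balls of $\mathcal B$ distinct indices $n\notin I$ with $\alpha_n\ge h$. Let $J$ be the set of these indices.

If $B(x,r)\in\mathcal B$ has index $n$, choose $x'\in X$ with $d(x,x')<r/4$. Choose $r'\in(r/2,3r/4)$ so that the sphere with centre $x'$ and radius $r'$ is $\tau$-null; this excludes only countably many values. Put $B_n=B(x',r')$. Then $B(x,r/4)\subset B_n\subset B(x,r)$, so the balls $B_n$ are disjoint, $n$-admissible and contained in $V$. Their total $\mu$-measure is at most $h\,\#\mathcal B\le h^{1-q}<\epsilon$. Finally, $\tau(B(x,5r))\le C_\tau^5\,\tau(B_n)$, so
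\[
\sum_{n\in J}\tau(B_n)\ge C_\tau^{-5}\tau(G)\ge\tfrac12C_\tau^{-5}\,\tau(V).
\]
We may take $\gamma=\frac12C_\tau^{-5}$.
\end{proof}

\begin{proposition}\label{pro:counter}
Let $X$ be a metric space without isolated points, $\mu\in\DD(X)$ and $0<\epsilon<\mu(X)$. Let $(\alpha_n)\notin\ell^0$ be a positive sequence. Then there are pairwise disjoint closed balls $B_n\subset X$, $n\in\N$, with
\[
\diam B_n\le\alpha_n,\qquad\mu(B_n)\le\alpha_n,\qquad\sum_n\mu(B_n)<\epsilon,
\]
and a measure $\nu\in\DD(X)$ such that $\nu\ll\mu$ and $\nu(X\setminus\bigcup_nB_n)=0$.
\end{proposition}

\begin{proof}
The completion $Y$ of $X$ has no isolated points. Put $\bar\mu(A)=\mu(A\cap X)$ for Borel sets $A\subset Y$. This measure is doubling on $Y$: if $y\in Y$, $x\in X$ and $d(x,y)<r/2$, then $B(x,r/2)\subset B(y,r)$ and $B(y,2r)\subset B(x,4r)$. Let $\tau$ and $\gamma$ be given by Lemma \ref{lem:block} for $\bar\mu$.

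Fix $x_0\in Y$ and a sequence $(R_k)_{k\ge1}$ in which every positive integer occurs infinitely often. We choose disjoint $n$-admissible balls $B_n\subset Y$ in stages, finitely many at each stage. At the start of stage $k$, the balls already chosen have total $\bar\mu$-measure less than $\epsilon$, so their complement is a nonempty open set. We take two steps.

First, let $n$ be the smallest unused index. Choose an $n$-admissible ball $B_n$ in this complement with $\bar\mu(B_n)<2^{-k-2}\epsilon$. This is possible because $X$ is dense and $\bar\mu$ has no atoms.

Second, let $V$ be $U(x_0,R_k)$ minus all the balls chosen so far. If $V\neq\emptyset$, add the balls given by Lemma \ref{lem:block}, with $I$ the set of indices used so far and with $2^{-k-2}\epsilon$ in place of $\epsilon$.

In the end every index has been used, and $\sum_n\bar\mu(B_n)<\epsilon$. For each $R\in\N$, the $\tau$-measure of the uncovered part of $U(x_0,R)$ has been multiplied by at most $1-\gamma$ infinitely many times. Let $\Omega$ be the union of the open balls with the same centres and radii as the $B_n$. Since the spheres are $\tau$-null, we get $\tau(Y\setminus\Omega)=0$. Also $\Omega\ne Y$, because $\bar\mu(\Omega)<\epsilon$.

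Apply Lemma \ref{lem:mix} on $Y$ with $\rho=\dist(\cdot,Y\setminus\Omega)$, and with $\tau$ and $\bar\mu$ in the roles of $\mu$ and $\nu$, respectively. We obtain $\sigma\in\DD(Y)$ with $\sigma\ll\bar\mu$ and $\sigma(Y\setminus\Omega)=0$. Write $d\sigma=f\,d\bar\mu$ with a Borel function $f\ge0$, and define $\nu$ on $X$ by $d\nu=f|_X\,d\mu$. Then $\nu(A\cap X)=\sigma(A)$ for every Borel set $A\subset Y$. Hence $\nu\in\DD(X)$ and $\nu(X\setminus\Omega)=0$. The sets $B_n\cap X$ are closed balls of $X$, since their centres lie in $X$, and they have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), allowing $X$ to have isolated points, and let $F_n\subset B_n=B(x_n,r_n)$ be as in (ii). We verify \eqref{eq:weights} with $w_n=\log(2+1/\alpha_n)$. Fix $B=B(x_0,R)$ and $\nu\in\DD(X)$, and let $\mu$ and $\nu$ be $C$-doubling. Only those $n$ for which $B_n$ meets $B$ matter.

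If $r_n\ge R$, then $B\subset B(x_n,3r_n)$, so $\mu(B)\le C^2\alpha_n$. This can happen for only finitely many $n$. If $r_n<R$, then $B\subset B(x_n,3R)\subset B(x_0,5R)$, and Lemma \ref{lem:compare} gives
\[
\nu(B_n)\le C^3\,\nu(B(x_0,5R))\left(\frac{\alpha_n}{\mu(B)}\right)^t.
\]
Since $(\alpha_n)\in\ell^{t/2}$, the series $\sum_nw_n\alpha_n^t$ converges. Thus \eqref{eq:weights} holds, and (ii) follows from Theorem \ref{thm:general}.

Clearly (ii) implies (iii). If (i) fails, Proposition \ref{pro:counter} gives balls as in (iii) for which $E=X\setminus\bigcup_nB_n$ satisfies $\mu(E)>0$ and $\nu(E)=0$. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:up}]
A uniformly perfect space has no isolated points, so (b) follows from Theorem \ref{thm:main}. For (a), let $\nu\in\DD(X)$. Every sufficiently small $t>0$ is a decay exponent of $\nu$. For all such $t$, Theorem \ref{thm:single} shows that $\nu(E)=0$ if and only if $\HH^t(E)=0$. Hence $\nu(E)=0$ if and only if $\dim_HE=0$.
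\end{proof}

\begin{rem}
The remaining hypotheses in Theorem \ref{thm:main} cannot be omitted. In a space such as $\Z$, every set is fat or thin, so the converse direction needs some restriction on isolated points. The holes must be closed, by \cite[Example 5.2]{ORS}.
\end{rem}

\section{Examples and open problems}\label{sec:ex}

We begin with the sharpness of the exponent in Theorem \ref{thm:single}.

\begin{exa}\label{ex:sharp}
Let $0<t<q<1$. Choose integers $b$ and $m$ with $b^t\le m<b^q$ and $m\le b-2$. Let $\nu$ be the Bernoulli measure on $[0,1]$ in base $b$ for which $b-m$ digits, including $0$ and $b-1$, have probability $\eta\le1/b$, and the other $m$ digits share the remaining probability equally. This measure is doubling, because the two extreme digits have the same probability. It has decay exponent $t$, because all the probabilities are at most $1/m\le b^{-t}$.

The local dimension of $\nu$ is $\nu$-almost everywhere equal to the entropy of the digit distribution divided by $\log b$. This tends to $\log m/\log b<q$ as $\eta\to0$. So for small $\eta$, Vitali's theorem gives disjoint closed intervals $I_n\subset[0,1]$ that cover $\nu$-almost everything and satisfy $|I_n|^q\le\nu(I_n)/2$. Then $\sum_n|I_n|\le\sum_n|I_n|^q\le1/2$. The set $E=[0,1]\setminus\bigcup_nI_n$ thus has holes in $\ell^q$ and $\nu(E)=0$, although it has positive length.
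\end{exa}

For $0<\beta_k<1$, let $\mathcal C(\beta_k)$ be the Cantor set obtained from $[0,1]$ by removing, at step $k$, the open middle part of relative length $\beta_k$ from each remaining interval. After step $k$ there are $2^k$ intervals, whose common length we denote by $\delta_k$. It was pointed out in \cite[Remark 5.3]{ORS} that the diameter condition can miss such sets even when they are fat. Corollary \ref{cor:local} does not.

\begin{exa}
Let $X=[0,1]$ with Lebesgue measure, and let $(\beta_k)\in\ell^0$. Take as holes the closures of the removed gaps, and as $H_n$ the construction interval from which the $n$th gap was removed. A point lies in at most one $H_n$ from each step, so the supremum in Corollary \ref{cor:local} is at most $\sum_k\beta_k^p$. The cut-out set differs from $\mathcal C(\beta_k)$ by a countable set and has positive length. We recover the known fact that $\mathcal C(\beta_k)$ is fat. For $\beta_k=e^{-\sqrt k}$, the gap lengths belong to no $\ell^p$ with $p<1$.
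\end{exa}

In \cite[Example 5.6]{ORS}, a space $\mathcal C(\beta_k)$ with $\beta_k>1/3$ is used to show that the diameter condition may fail to give the dichotomy without uniform perfectness. Theorem \ref{thm:main} lets us decide exactly when this happens.

\begin{exa}\label{ex:cantor}
Let $X=\mathcal C(\beta_k)$ with $1/3<\beta_k<1$. We claim that all cut-out sets in $X$ whose holes are balls with diameters in $\ell^0$ are fat or thin if and only if $\inf_k\delta_k^{1/k}>0$. This condition allows $\limsup_k\beta_k=1$, so it is weaker than uniform perfectness.

Since $\beta_k>1/3$, the parts of $X$ in the construction intervals are closed balls of $X$, and the measure $\mu$ that gives mass $2^{-k}$ to each interval of step $k$ is doubling on $X$.

If the infimum is positive, then $\delta_k^t\ge2^{-k}$ for some $t>0$ and all $k$. A set $A$ with $\delta_{k+1}\le\diam A<\delta_k$ meets at most two intervals of step $k$. So $\mu(A)\le2^{1-k}\le4(\diam A)^t$, and Theorem \ref{thm:main} gives the dichotomy.

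If the infimum is zero, choose $k_1<k_2<\cdots$ with $\delta_{k_j}\le2^{-jk_j}$. The diameters of all the intervals of steps $k_1,k_2,\dots$ together form a sequence in $\ell^0$. Every open subset of $X$ is a union of some of the corresponding balls, so every closed subset of $X$ is a cut-out set of the kind considered. By Proposition \ref{pro:counter} and inner regularity, some compact subset of $X$ is neither fat nor thin.
\end{exa}

Outside this family, we do not know when diameters can replace measures in Theorem \ref{thm:main}.

\begin{question}
Which metric spaces have the property that every cut-out set with $(\diam F_n)\in\ell^0$ is fat or thin?
\end{question}

Theorem \ref{thm:main} is necessary and sufficient for a sequence of sizes. For an individual configuration of holes, Theorem \ref{thm:general} is only sufficient, and the following form of a problem of Heinonen \cite[14.42]{Heinonen} remains open.

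\begin{question}
Is there a geometric condition on an arbitrary sequence of closed balls that is necessary and sufficient for the complement of their union to be fat?
\end{question}

\end{document}
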